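# Optimal Conic Representations of Weighted Geometric Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a basic question in convex optimization: given rational weights $\alpha_1,\dots,\alpha_m$ with common denominator $q$, how small can a semidefinite or second-order cone program be if its optimal value is $x_1^{\alpha_1}\cdots x_m^{\alpha_m}$? We show that this is exactly a question about random sampling. The least number of second-order cones, of any dimension and with any real coefficients, equals the least number of states of a machine that flips fair coins and outputs $i$ with probability $\alpha_i$. A similar exact formula gives the least size of a semidefinite representation. Both lower bounds persist when the mean need only be approximated within a constant factor. For two weights we obtain closed formulas, which raise the semidefinite lower bound from order $\sqrt{\log q}$ to the exact value and extend to the matrix geometric mean. For $m$ weights we show that the optimal size is $\log_2 q+O_m(1)$, and that its worst case over all weights is $\Theta(\log q+m\log q/\log(m\log q))$.

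## 1 Introduction

Weighted geometric means are among the basic building blocks of conic optimization. Rational powers, $p$-norms and power cones are all passed to second-order cone and semidefinite solvers through them [2, 4], and their matrix analogues serve the same purpose in quantum information [9]. The size of the resulting program depends on how the mean is represented.

Let $\alpha=(\alpha_1,\dots,\alpha_m)$, $m\ge2$, be a probability vector with positive rational entries and least common denominator $q$. Write $x^\alpha=\prod_i x_i^{\alpha_i}$. We measure a representation of $x^\alpha$ in two ways:

1. the number of second-order cones it uses; and
2. its rank, which for a semidefinite program is the total order of its matrix inequalities.

We determine the optimum of both measures over all representations. Logarithms are to base 2.

### 1.1 Existing Methods for Constructing and Bounding Representations

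The classical construction is a system of inequalities $z^2\le z'z''$ between single variables [2, 4]. Such representations are called *simple*. Constructions based on binary expansions use $O(m\log q)$ inequalities [12, 22], and for two weights $\lceil\log q\rceil$ suffice [14, 22].

Wang [22] related simple representations to the mediated sets of Reznick [16] and showed that they need at least $\max(m-1,\lceil\log q\rceil)$ inequalities. Blanco and Martínez-Antón [5] search for minimal ones by integer programming. These results leave a gap that grows with $m$. They also do not address representations that use large cones, general linear combinations of variables, or matrix inequalities.

For unrestricted semidefinite representations, the best lower bound in terms of $q$ that we know comes from algebraic degree. Fawzi and Safey El Din [8], improving on Gouveia, Parrilo and Thomas [11], show that a convex body whose polar has a boundary of degree $q$ needs rank $\Omega(\sqrt{\log q})$.

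### 1.2 Optimal Representations from Samplers

Our starting point is the work of Saad, Freer, Rinard and Mansinghka [17] on sampling with limited precision. They encode a sampler as a finite Knuth–Yao tree [13] with back-edges, determine through a common denominator exactly which distributions such an object can output, and then optimize over that set. We apply this plan to conic programs, with the weight vector in the role of the output distribution.

A sampler gives a representation when each fair coin flip is read as a square root. Our main result is the converse: *every* representation contains a sampler that is no larger. To find it, we rescale the variables at widely separated rates. In the limit, a matrix inequality of order $n$ degenerates to at most $n$ monomials, and their exponents are the nodes of a sampler.

Several ingredients come from earlier work. The passage from representations to sums of squares follows [11, 19]. The closest precursor of our limiting argument is the use of generalized power series by Bodirsky, Kummer and Thom [6] to prove that certain cones have no semidefinite representation at all. Our version keeps track of size. The extraction of midpoints from a sum of squares is Reznick's argument [16]. Coin-flipping graphs also appear in the theory of tropical spectrahedra [3].

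### 1.3 Contributions

**Exact characterization of optimal representations.** Both measures of size equal node counts of optimal samplers, even for constant-factor approximations (Theorem 3.1). In particular, simple representations are optimal among all second-order cone representations.

**Closed formulas for two weights.** Write $\operatorname{den}$ for the reduced denominator. The least rank for $x_1^{1-\theta}x_2^\theta$ is $2+\lceil\log\operatorname{den}(2\theta)\rceil$. For the geometric mean of two $n\times n$ matrices it is exactly $n$ times this (Theorems 4.1 and 4.2).

**Sensitivity exponents of semidefinite programs.** We list all exponents $\theta\in(0,1)$ for which the value of a semidefinite program of order $k$ can change like $\varepsilon^\theta$ under a perturbation of size $\varepsilon$ (Corollary 4.3).

**Constructions of optimal order for many weights.** We give representations with $\lceil\log q\rceil+8^m$ cones, and we determine the worst case for all $m$ and $q$ up to an absolute constant (Theorems 5.1 and 5.2).

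Section 2 defines the two models and Section 3 proves their equivalence. Section 4 treats two weights and Section 5 treats many. Section 6 compares the results with earlier bounds.

## 2 Models of Representation and Sampling

### 2.1 The Conic Lift Model

**Definition 2.1 (Cone and rank).** A *cone* is a product $K=K_1\times\dots\times K_r$ in which each factor is one of the following:

- the real or complex positive semidefinite matrices of some order $n$, which has rank $n$; or
- a Lorentz cone $\{(a_0,\bar a):a_0\ge\|\bar a\|\}$ of any dimension, which has rank 2.

The rank of $K$ is the sum of the ranks of its factors.

A linear inequality is a factor of rank 1. The real positive semidefinite $2\times2$ matrices form a Lorentz cone.

**Definition 2.2 (Lift).** A *$K$-lift* in $d$ variables is an affine subspace $L\subseteq\mathbb R^d\times\mathbb R\times\operatorname{span}K$. A point $(x,t,A)\in L$ is *feasible* if $A\in K$. The *value function* is
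$$f_L(x)=\sup\{t:(x,t,A)\text{ is feasible for some }A\}.$$
The lift *represents* $x^\alpha$ if $f_L(x)=x^\alpha$ for all $x>0$. It *approximates* $x^\alpha$ if $f_L(x)/x^\alpha$ lies between two positive constants for all $x>0$.

Free auxiliary variables can be projected out of $L$. The definition therefore covers every conic description of the hypograph of $x^\alpha$ or of the power cone. Value functions are concave and semialgebraic, with values in $[-\infty,\infty]$.

### 2.2 Preliminaries on Samplers

**Definition 2.3 (Sampler).** A *sampler* is a finite directed graph with *leaves* $1,\dots,m$, a set of *branch nodes*, and a distinguished root. Each branch node $u$ has two successors $u0$ and $u1$. Some leaf must be reachable from every node. The *size* is the number of branch nodes, and a *target* is a node with an incoming edge.

Starting at $u$ and following fair coin flips, we reach a leaf with probability one. Let $\mu_u$ be its distribution, so that
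$$\mu_i=e_i,\qquad \mu_u=\tfrac12(\mu_{u0}+\mu_{u1}).$$
The sampler *outputs* $\mu_{\rm root}$. This is the state machine of [17], with no restriction on where edges may lead. As there, a distribution is *$Z$-type* if its entries are multiples of $1/Z$.

Let $s(\alpha)$ be the least size, and $\tau(\alpha)$ the least number of targets, of a sampler that outputs $\alpha$. After unreachable nodes are deleted, every node except possibly the root is a target. Counting nodes and edges gives
$$s(\alpha)+m-1\le\tau(\alpha)\le s(\alpha)+m,\qquad s(\alpha)\ge m-1. \tag{1}$$

**Example 2.4.** Let the root have successors leaf 2 and a node $u$, and let $u$ have successors leaf 1 and the root. This sampler outputs $(1/3,2/3)$. It corresponds to the inequalities $t^2\le x_2z$ and $z^2\le x_1t$, which give $t^3\le x_1x_2^2$ for $t>0$.

**Lemma 2.5.**

1. *If $h$ vanishes on the leaves and $h(u)\le\frac12(h(u0)+h(u1))$ at every branch node, then $h\le0$.*
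2. *In a sampler of size $s$, all the $\mu_u$ are $Z$-type for a common $Z\le2^s$.*
3. *Let $P$ be a finite set containing affinely independent points $v_1,\dots,v_m$. Suppose every other $u\in P$ is assigned two distinct successors in $P$ with midpoint $u$. Then $P$ is a sampler with leaves $v_i$, and $u=\sum_i\mu_u(i)v_i$ for all $u\in P$.*
4. *Let $N_1+\dots+N_m=q\le2^k$. A sampler for $(N_1,\dots,N_m,2^k-q)/2^k$ yields one of the same size for $(N_1,\dots,N_m)/q$.*

*Proof.* (1) If $h$ is maximal at a branch node, it is maximal at both successors. Hence it is maximal at some leaf.

(2) Let $Q$ be the matrix of transition probabilities among the branch nodes. Its spectral radius is less than 1, so
$$\det(I-Q)=\exp\Big(-\sum_{j\ge1}\operatorname{tr}(Q^j)/j\Big)\in(0,1].$$
The $\mu_u$ solve an integer linear system with matrix $2(I-Q)$. By Cramer's rule we may take $Z=2^s\det(I-Q)$.

(3) An extreme point of the convex hull of the nodes reachable from $u$ must be a leaf, so $P$ is a sampler. Now apply (1) to each coordinate of $\pm(u-\sum_i\mu_u(i)v_i)$.

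(4) Redirect to the root all edges into the last leaf. This is rejection sampling. ∎

### 2.3 Representations with Limited Resources

**Problem 2.6.** *Given $\alpha$, determine:*

- $\operatorname{soc}(\alpha)$, *the least number of Lorentz factors in a representation of $x^\alpha$ that uses only Lorentz cones and any number of linear inequalities;*
- $\operatorname{sdp}(\alpha)$, *the least rank of any representation of $x^\alpha$.*

### 2.4 Pitfalls of Two Natural Approaches

**Example 2.7 (Entropy-optimal samplers).** If $q$ is prime and 2 is a primitive root modulo $q$, an entropy-optimal sampler needs depth $q-1$ [17, Theorem 3.6]. For two outcomes, size $\lceil\log q\rceil$ is possible (Theorem 4.1). Minimizing coin flips can thus cost exponentially many nodes.

**Example 2.8 (Algebraic degree).** The bound of [8] is tight up to a constant factor for suitable random spectrahedra. A general bound in terms of degree alone therefore cannot give $\Omega(\log q)$. We use the scaling symmetry of $x^\alpha$ instead.

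## 3 Characterizing the Space of Conic Representations

**Theorem 3.1.** *For every $\alpha$,*
$$\operatorname{soc}(\alpha)=s(\alpha),\qquad\operatorname{sdp}(\alpha)=\tau(\alpha).$$
*The first value is attained with three-dimensional Lorentz cones, and the second with a single real matrix inequality. Neither value decreases if the lift is only required to approximate $x^\alpha$.*

Section 3.1 proves the upper bounds and Section 3.2 the lower bounds.

### 3.1 From Samplers to Lifts

Take a sampler for $\alpha$. Introduce a variable $z_u$ for each node, with $z_i=x_i$ at the leaves and $z_{\rm root}=t$. Consider two systems:

- **(A)** $\begin{pmatrix}z_{u0}&z_u\\z_u&z_{u1}\end{pmatrix}\succeq0$ for every branch node $u$.
- **(B)** $M\succeq0$, where $M$ is indexed by the targets, $M_{vv}=z_v$ for every target $v$, and $M_{u0,u1}=z_u$ for every branch node $u$.

System (A) is the simple representation of [22], and (B) implies (A). Both are satisfied by $z_u=x^{\mu_u}$ and $M_{vw}=x^{(\mu_v+\mu_w)/2}$, which give $t=x^\alpha$.

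Conversely, (A) gives $z_{u0},z_{u1}\ge0$ and $z_u\le\sqrt{z_{u0}z_{u1}}$. So $h(u)=\log\max(1,z_u/x^{\mu_u})$ satisfies the hypothesis of Lemma 2.5(1), and $t\le x^\alpha$. Both systems therefore represent $x^\alpha$. This proves $\operatorname{soc}\le s$ and $\operatorname{sdp}\le\tau$.

### 3.2 From Lifts to Samplers

We use three standard facts [7, 21]:

- First-order definitions preserve semialgebraicity.
- The graph of a semialgebraic function lies in the zero set of a nonzero polynomial.
- A semialgebraic family of nonempty sets has a semialgebraic selection.

#### 3.2.1 Orders of growth

Fix $\omega\in\mathbb R^d$ with coordinates linearly independent over $\mathbb Q$. For $y>0$ and $\lambda>0$, put
$$y_\lambda=(\lambda^{\omega_1}y_1,\dots,\lambda^{\omega_d}y_d).$$
A property holds *eventually* if, for every $y>0$, it holds at $y_\lambda$ for all sufficiently large $\lambda$. We order $\mathbb Q^d$ totally by the value of $\omega\cdot u$.

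A nonzero polynomial $P$ has a unique largest term $cx^u$, and $P(y_\lambda)/y_\lambda^u\to c$ for every $y$. Its eventual sign is thus independent of $y$. This gives a dichotomy: *every semialgebraic property either holds eventually or fails eventually.*

**Lemma 3.2.** *Let $g$ be a real semialgebraic function that is eventually defined. Either $g=0$ eventually, or there are $u\in\mathbb Q^d$ and $c\ne0$ such that $g(y_\lambda)/y_\lambda^u\to c$ for every $y>0$.*

We write $\operatorname{ord}g=-\infty$ in the first case and $\operatorname{ord}g=u$ in the second.

*Proof.* Suppose $g\ne0$ eventually, and take a nontrivial relation $\sum_{j=0}^nP_j(x)g(x)^j=0$. By the dichotomy, one term $P_jg^j$ is eventually the largest in absolute value, and another term $P_{j'}g^{j'}$ is eventually at least $1/n$ times as large. Hence $|g|^{j-j'}$ is eventually within a constant factor of $|P_{j'}/P_j|$. So for some $u\in\mathbb Q^d$, the ratio $|g|/x^u$ eventually lies between two positive constants.

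Let $c$ be the supremum of the real numbers $c'$ such that $g\ge c'x^u$ eventually. It is finite. By the dichotomy, $|g/x^u-c|\le\delta$ eventually for every $\delta>0$. The lower bound on $|g|/x^u$ gives $c\ne0$. ∎

#### 3.2.2 Degenerating a matrix inequality

Let $A(x)$ be an eventually defined semialgebraic map into the real positive semidefinite matrices of order $n$. Define its *order set*
$$W(A)=\{\operatorname{ord}(w^{\mathsf T}Aw):w\in\mathbb R^n\}\setminus\{-\infty\}.$$
For a finite set $W\subset\mathbb Q^d$, a *sum of squares on $W$* is a function
$$\sum_{u,v\in W}G_{uv}\,y^{(u+v)/2}\qquad\text{with }G\succeq0.$$

**Lemma 3.3.** *The set $W(A)$ has at most $n$ elements. Suppose $B_\lambda\succeq0$ and $\langle B_\lambda,A(y_\lambda)\rangle$ is bounded, for each $y$, along a sequence $\lambda\to\infty$. Then along a subsequence it converges, for every $y$, to a sum of squares on $W(A)$.*

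*Proof.* The sets $V_u=\{w:\operatorname{ord}(w^{\mathsf T}Aw)\le u\}$ are subspaces, because
$$(w+w')^{\mathsf T}A(w+w')\le2w^{\mathsf T}Aw+2w'^{\mathsf T}Aw'.$$
As $u$ runs through $\{-\infty\}\cup W(A)$ they form a strictly increasing chain. Hence $|W(A)|\le n$.

Pass to a basis adapted to this chain. The rows and columns belonging to $V_{-\infty}$ vanish eventually, and we delete them. Each remaining coordinate $i$ has an order $u_i\in W(A)$. Moreover, a nonzero $w$ supported on the coordinates of a single order $u$ satisfies $\operatorname{ord}(w^{\mathsf T}Aw)=u$.

Since $A_{ij}^2\le A_{ii}A_{jj}$, Lemma 3.2 shows that the limits
$$C_{ij}=\lim_{\lambda\to\infty}A_{ij}(y_\lambda)\big/y_\lambda^{(u_i+u_j)/2}$$
exist and do not depend on $y$. The matrix $C$ is positive semidefinite, and its diagonal block on the coordinates of any single order is positive definite. With $D_\lambda=\operatorname{diag}(\lambda^{\omega\cdot u_i/2})$ we have
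$$D_\lambda^{-1}A(y_\lambda)D_\lambda^{-1}\longrightarrow A_\infty(y):=\big(C_{ij}\,y^{(u_i+u_j)/2}\big)_{ij}.$$

We claim that the matrices $A_\infty(y)$ have no common nonzero kernel vector. Let $w$ be in all their kernels, and split it as $w=\sum_uw_u$ according to order. Then $\sum_uy^{u/2}C^{1/2}w_u=0$ for all $y>0$. Distinct monomials are linearly independent, so each $C^{1/2}w_u$ vanishes. Definiteness of the diagonal blocks gives $w=0$.

Consequently $\sum_{y\in Y}A_\infty(y)\succ0$ for some finite set $Y$. For some $\delta>0$ and all large $\lambda$, it follows that
$$\sum_{y\in Y}\langle B_\lambda,A(y_\lambda)\rangle\ge\delta\operatorname{tr}(D_\lambda B_\lambda D_\lambda).$$
So $D_\lambda B_\lambda D_\lambda$ is bounded, and it converges along a subsequence to some $B\succeq0$. Along this subsequence,
$$\langle B_\lambda,A(y_\lambda)\rangle\to\sum_{i,j}B_{ij}C_{ij}\,y^{(u_i+u_j)/2}.$$
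The matrix $(B_{ij}C_{ij})$ is positive semidefinite by the Schur product theorem. Summing its rows and columns of equal order gives the required $G$. ∎

Each factor $K_b$ of a cone has the form $\{a:\iota_b(a)\succeq0\}$ for a linear map $\iota_b$ into real symmetric matrices. For real matrices we use the identity. For complex matrices and Lorentz cones we use
$$X+iY\mapsto\begin{pmatrix}X&-Y\\Y&X\end{pmatrix},\qquad(a_0,\bar a)\mapsto\begin{pmatrix}a_0&\bar a^{\mathsf T}\\\bar a&a_0I\end{pmatrix}.$$
The next lemma bounds order sets by the length of a chain of faces, a quantity also used in [18].

**Lemma 3.4.** *If $a(x)\in K_b$ is semialgebraic and eventually defined, then $|W(\iota_b(a))|\le\operatorname{rank}K_b$.*

*Proof.* The real case is Lemma 3.3. In the complex case the spaces $V_u$ are complex subspaces of $\mathbb C^n$, so the same bound holds.

For a Lorentz cone, $w^{\mathsf T}\iota_b(a)w=\langle p,a\rangle$, where $p=(w_0^2+\|\bar w\|^2,\,2w_0\bar w)$ lies in $K_b$. If $a_0=0$ eventually, the order set is empty. Otherwise let $u=\operatorname{ord}a_0$. Then $a(y_\lambda)/y_\lambda^u$ tends to a nonzero $c\in K_b$. Every $p$ with $\langle p,c\rangle>0$ gives order $u$. The remaining $p\in K_b$ lie on a single ray, so they give at most one further order. ∎

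#### 3.2.3 The limit of the tangent inequalities

For $\beta\in\mathbb Q^d$, let
$$F_\beta(y)=1+\beta\cdot(y-\mathbf 1)-y^\beta.$$
This is the gap between $y^\beta$ and its tangent at $\mathbf 1$.

**Proposition 3.5.** *Let $L$ be a $K$-lift, and let $(x,t(x),A(x))$ be an eventually defined semialgebraic family of feasible points. Suppose that for some $c>0$ and every $y>0$,*
$$f_L(y_\lambda)/y_\lambda^\beta\to c\qquad\text{and}\qquad t(y_\lambda)/y_\lambda^\beta\to c.$$
*Put $W_b=W(\iota_b(A_b))$. Then $F_\beta=\sum_b\sigma_b$, where each $\sigma_b$ is a sum of squares on $W_b$.*

*Such a family exists whenever the first limit holds.*

*Proof.* For existence, choose $\gamma\in\mathbb Q^d$ with $\omega\cdot\gamma<\omega\cdot\beta$, and select feasible points with $t(x)\ge f_L(x)-x^\gamma$.

The concave functions $f_\lambda(y)=f_L(y_\lambda)/(c\lambda^{\omega\cdot\beta})$ converge to $y^\beta$ on the positive orthant. For large $\lambda$, $f_\lambda$ is finite at $\mathbf 1$ and at the points $\mathbf 1\pm e_i/2$, so it has a supergradient $g_\lambda$ at $\mathbf 1$. In the inequalities
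$$f_\lambda(\mathbf 1\pm he_i)\le f_\lambda(\mathbf 1)\pm hg_{\lambda,i},$$
let $\lambda\to\infty$ and then $h\to0$. This shows that $g_\lambda\to\beta$. The affine function
$$\ell_\lambda(x,t)=f_\lambda(\mathbf 1)+\sum_ig_{\lambda,i}(\lambda^{-\omega_i}x_i-1)-\frac{t}{c\lambda^{\omega\cdot\beta}}$$
has infimum 0 on the feasible set, and $\ell_\lambda(y_\lambda,t(y_\lambda))\to F_\beta(y)$.

We next certify $\ell_\lambda\ge0$ by duality. Let $N$ be the kernel of the block-diagonal matrix $\iota(A)$ at a relative interior point of the feasible set. Then $\iota(A)$ vanishes on $N$ throughout the affine hull of the feasible set. Within this hull, feasibility means that the compression of $\iota(A)$ to $N^\perp$ is positive semidefinite, and that constraint is strictly feasible. Strong duality [4] therefore expresses $\ell_\lambda$ as the inner product of the compression with a positive semidefinite matrix. Extending this matrix by zero and taking diagonal blocks gives $B_{\lambda,b}\succeq0$ with
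$$\ell_\lambda=\sum_b\langle B_{\lambda,b},\iota_b(A_b)\rangle\quad\text{at every feasible point.}$$

Evaluate this identity at $(y_\lambda,t(y_\lambda),A(y_\lambda))$. The summands are nonnegative and their sum converges, so each is bounded. Apply Lemma 3.3 to each factor in turn, passing to successive subsequences. ∎

#### 3.2.4 Reading off the sampler

**Lemma 3.6.** *Let $v_1,\dots,v_m\in\mathbb Q^d$ be affinely independent and let $\beta=\sum_i\alpha_iv_i$. Suppose*
$$\sum_i\alpha_iy^{v_i}-y^\beta=\sum_b\sigma_b(y),$$
*where $\sigma_b$ is a sum of squares on $W_b$. Then $\alpha$ has a sampler with the following properties:*

- *its nodes are distinct points of $\operatorname{conv}(v_1,\dots,v_m)$;*
- *its targets lie in $\bigcup_bW_b$;*
- *each branch node is the midpoint of two distinct points of a single $W_b$.*

*Proof.* Let $G^b$ be the matrix of $\sigma_b$. Remove from $W_b$ every $u$ with $G^b_{uu}=0$, since its row vanishes. Put $W=\bigcup_bW_b$.

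Let $u\in W\cup\{\beta\}$ be different from all the $v_i$, and compare coefficients of $y^u$. If $u\in W$, the left coefficient is at most 0, while the diagonal entries contribute a positive amount on the right. If $u=\beta$, the left coefficient is $-1$, while the diagonal entries contribute a nonnegative amount. In both cases some off-diagonal entry $G^b_{vw}$ with $(v+w)/2=u$ is nonzero. Make $v$ and $w$ the successors of $u$.

Apply Lemma 2.5(3) to $W\cup\{\beta,v_1,\dots,v_m\}$ with root $\beta$. All nodes lie in the simplex, and affine independence gives $\mu_\beta=\alpha$. ∎

*Proof of the lower bounds in Theorem 3.1.* Suppose a $K$-lift approximates $x^\alpha$. By Lemma 3.2, $f_L(y_\lambda)/y_\lambda^\alpha$ tends to a constant $c>0$. Proposition 3.5 applies, with $F_\alpha(y)=\sum_i\alpha_iy_i-y^\alpha$. Lemma 3.6 with $v_i=e_i$ then gives a sampler for $\alpha$. By Lemma 3.4,
$$\tau(\alpha)\le\sum_b|W_b|\le\operatorname{rank}K.$$

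Now suppose that $K$ consists of Lorentz cones and linear inequalities. For a linear inequality, $W_b$ contains no pair of distinct points. For a Lorentz cone it contains at most one such pair. Distinct branch nodes are midpoints of distinct pairs, so there are at least $s(\alpha)$ Lorentz factors. ∎

## 4 Optimal Representations for Two Weights

### 4.1 The Scalar Mean

**Theorem 4.1.** *Let $\alpha=(1-\theta,\theta)$ with $\theta\in(0,1)$ rational. Then*
$$\operatorname{soc}(\alpha)=\lceil\log\operatorname{den}(\theta)\rceil,\qquad\operatorname{sdp}(\alpha)=2+\lceil\log\operatorname{den}(2\theta)\rceil.$$

The value of $s(\alpha)$ is known [22, 23]. We include its short proof.

*Proof.* We first show by induction that every $2^k$-type distribution on three outcomes has a sampler of size at most $k$. For $k=0$ the root is a leaf. For $k\ge1$, let $N_1,N_2,N_3$ be the numerators. If all are even, halve them. Otherwise exactly two are odd, say $N_1\le N_2$. Take a sampler for
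$$\big(N_1,\ (N_2-N_1)/2,\ N_3/2\big)\big/2^{k-1}$$
and replace its first leaf by a branch node leading to outcomes 1 and 2.

Lemma 2.5(4) now gives $s(\alpha)\le\lceil\log\operatorname{den}(\theta)\rceil$, and Lemma 2.5(2) gives the reverse inequality.

For $\tau$, we may assume by symmetry that $\theta\le1/2$. Let a new root lead to leaf 1 and to an optimal sampler for $(1-2\theta,2\theta)$. The new root is not a target, so $\tau(\alpha)\le2+\lceil\log\operatorname{den}(2\theta)\rceil$.

Conversely, take a sampler with $\tau$ targets. The targets are closed under successors and include $\tau-2$ branch nodes. By Lemma 2.5(2), their output probabilities have a common denominator at most $2^{\tau-2}$. The number $2\theta$ is a sum of two of these probabilities, so $\operatorname{den}(2\theta)\le2^{\tau-2}$.

Theorem 3.1 completes the proof. ∎

### 4.2 The Matrix Mean

For real positive definite $n\times n$ matrices, put
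$$X\#_\theta Y=X^{1/2}(X^{-1/2}YX^{-1/2})^\theta X^{1/2}.$$
Consider lifts in symmetric matrix variables $(X,Y,T)$. Such a lift *represents* this mean if, for all $X,Y\succ0$, the matrix $T=X\#_\theta Y$ is feasible and every feasible $T$ satisfies $T\preceq X\#_\theta Y$. Fawzi and Saunderson [9] give representations of rank $O(n\log q)$.

**Theorem 4.2.** *For rational $\theta\in(0,1)$, the least rank of a representation of $X\#_\theta Y$ is*
$$n\big(2+\lceil\log\operatorname{den}(2\theta)\rceil\big).$$

*Proof.* Let $\tau=\tau(1-\theta,\theta)$.

*Upper bound.* Use system (B) with symmetric $n\times n$ blocks $Z_u$ in place of the $z_u$. Put $\theta_u=\mu_u(2)$ and $G_u=X\#_{\theta_u}Y$. The block matrix $(X\#_{(\theta_v+\theta_w)/2}Y)_{v,w}$ is a Gram matrix, so $Z_u=G_u$ is feasible.

For the converse we use a theorem of Ando [1]: if $P,Q\succ0$, $Z$ is symmetric and $\left(\begin{smallmatrix}P&Z\\Z&Q\end{smallmatrix}\right)\succeq0$, then $Z\preceq P\#_{1/2}Q$. Given a feasible point, let $\rho_u$ be the least $\rho\ge1$ with $Z_u\preceq\rho G_u$. Apply Ando's theorem with $P=\rho_{u0}G_{u0}$ and $Q=\rho_{u1}G_{u1}$. Since $G_{u0}\#_{1/2}G_{u1}=G_u$, we get $\rho_u\le\sqrt{\rho_{u0}\rho_{u1}}$. Lemma 2.5(1), applied to $\log\rho_u$, gives $T\preceq X\#_\theta Y$.

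*Lower bound.* Restrict to $X=\operatorname{diag}(x_1,\dots,x_n)$ and $Y=\operatorname{diag}(x_{n+1},\dots,x_{2n})$. Select one semialgebraic $A(x)$ that is feasible with $T=X\#_\theta Y$.

For each $j$, the choice $t=T_{jj}$ gives a scalar lift with value $x^{\beta_j}$, where $\beta_j=(1-\theta)e_j+\theta e_{n+j}$. The same selection $A(x)$ is optimal for all $n$ of these lifts. Proposition 3.5 therefore applies to all of them with the same sets $W_b$. By Lemma 3.6, $\bigcup_bW_b$ has at least $\tau$ points on each segment $[e_j,e_{n+j}]$. These segments are disjoint, so Lemma 3.4 gives $\operatorname{rank}K\ge n\tau$. ∎

### 4.3 Sensitivity of Semidefinite Programs

A lift in one variable $\varepsilon$ is a conic program whose right-hand side is perturbed linearly in $\varepsilon$. Sturm's error bound [20] for matrix inequalities of order $k$ has Hölder exponent at least $2^{-(k-1)}$. For value functions we can list the possible exponents exactly.

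**Corollary 4.3.** *Let $k\ge2$ and $0<\theta<1$. The following are equivalent.*

1. *Some lift of rank at most $k$ has $f_L(\varepsilon)=v_0+c\varepsilon^\theta+o(\varepsilon^\theta)$ as $\varepsilon\downarrow0$, with $c\ne0$.*
2. *$\theta$ is rational and $\operatorname{den}(2\theta)\le2^{k-2}$.*

*Proof.* For (2) ⇒ (1), put $x=(1,\varepsilon)$ in Theorem 4.1.

For (1) ⇒ (2), subtract $v_0$ and take $d=1$ and $\omega=-1$. Lemma 3.2 makes $\theta$ rational, and concavity gives $c>0$. Apply Proposition 3.5 to $F_\theta(y)=(1-\theta)+\theta y-y^\theta$, and then Lemma 3.6 with vertices $0$ and $1$. By Lemma 3.4, $\tau(1-\theta,\theta)\le k$. Theorem 4.1 gives (2). ∎

For example, programs of order 3 have exactly the exponents $1/4$, $1/2$ and $3/4$ in $(0,1)$.

## 5 Constructing Small Samplers for Many Weights

It remains to estimate $s(\alpha)$. Throughout this section $k=\lceil\log q\rceil$.

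### 5.1 One Node per Bit of Precision

A Knuth–Yao tree expands each weight separately and may spend about $m$ nodes per bit. We instead expand the whole vector in base 2, using $Z$-type distributions as digits, much as in Straus's method for simultaneous exponentiation (see [15]). All the digits are sampled by one shared table, whose edges are the unit exchanges from the optimization algorithm of [17].

> **Algorithm 1.** Building a sampler for $\alpha=(N_1,\dots,N_m)/q$.
>
> 1. Let $Z$ be the least power of two with $Z\ge m$.
> 2. Create a node for each $Z$-type distribution $M/Z$ on $m+1$ outcomes. The point masses are the leaves. For every other $M$, choose $i\ne j$ with $M_i,M_j>0$ and take successors $(M\pm(e_i-e_j))/Z$.
> 3. Set $v=(N_1,\dots,N_m,2^k-q)/2^k$. Its node will be the root.
> 4. While $v$ is not $Z$-type:
>    - choose nonnegative integers $M_i\le2Zv_i$ with sum $Z$;
>    - create a node for $v$ with successors $M/Z$ and $v'=2v-M/Z$;
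>    - set $v\leftarrow v'$.
> 5. Redirect to the root all edges into leaf $m+1$.

**Theorem 5.1.** *For every $\alpha$,*
$$\lceil\log q\rceil\le\operatorname{soc}(\alpha)\le\lceil\log q\rceil+8^m.$$

*Proof.* The lower bound follows from Theorem 3.1 and Lemma 2.5(2).

By Lemma 2.5(3), each table node outputs the distribution that labels it. Since $Z<2m$, the table has $\binom{Z+m}{m}<8^m$ nodes.

The choice in Step 4 is possible because
$$\sum_{i=1}^{m+1}\lfloor2Zv_i\rfloor\ge2Z-m\ge Z.$$
The vector $v'$ is a distribution, and $v$ is the midpoint of $v'$ and $M/Z$. If $v$ is $2^j$-type with $2^j>Z$, then $v'$ is $2^{j-1}$-type. The loop therefore ends after at most $k$ rounds, and each new node outputs its label. Lemma 2.5(4) justifies Step 5. ∎

### 5.2 The Worst Case over All Weights

Let $S(m,q)$ be the maximum of $\operatorname{soc}(\alpha)$ over all $q$-type vectors $\alpha$ with $m$ positive entries.

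**Theorem 5.2.** *Uniformly for $2\le m\le q$,*
$$S(m,q)=\Theta\!\left(\log q+\frac{m\log q}{\log(m\log q)}\right).$$
*The same estimate holds for the maximum of $\operatorname{sdp}(\alpha)$.*

*Proof.* By Theorem 3.1 and (1), it suffices to estimate the maximum $S$ of $s(\alpha)$.

*Upper bound.* Sizes add when samplers are substituted for leaves. By splitting off one outcome at a time and using Theorem 4.1, any $q$-type distribution on $r$ outcomes has a sampler of size at most $(r-1)k$.

*Case 1: $m\le k^2$.* Put $g=\max(1,\lfloor\log_8k\rfloor)$, and divide the outcomes into $\lceil m/g\rceil$ groups of size at most $g$. Choosing a group costs at most $k\lceil m/g\rceil$ nodes. The conditional distribution in each group has denominator at most $q$, so by Theorem 5.1 it costs at most $k+8^g\le9k$. The total is at most $10k(m/g+1)$. Since $mk\le k^3$, we have $g=\Omega(\log(mk))$, as required.

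*Case 2: $m>k^2$.* We adapt the bucket method of Pippenger [15]. Put $w=\lceil\frac12\log m\rceil$ and $J=\lceil k/w\rceil$, and write each numerator $N_i$ with $J$ digits in base $2^w$. For $0\le j<J$ and $0<a<2^w$, let $I_{j,a}$ be the set of outcomes whose $j$th digit is $a$. Omitting empty sets,
$$\alpha=\sum_{j,a}\frac{2^{wj}a\,|I_{j,a}|}{q}\,\operatorname{Uniform}(I_{j,a}).$$
Choosing $(j,a)$ costs at most $kJ2^w\le2mJ$ nodes. A uniform distribution on $r$ outcomes costs at most $2r$ nodes, using a complete binary tree and rejection. For fixed $j$ the sets $I_{j,a}$ are disjoint, so the uniform samplers cost at most $2mJ$ in all.

Since $k\ge\log m$, the total is $O(mk/\log m)$. In this case $\log m\ge\frac23\log(mk)$, so the bound follows.

*Lower bound.* Taking $\alpha_1=1/q$ gives $S\ge\log q$, and (1) gives $S\ge m-1$.

There are $\binom{q-1}{m-1}\ge(q/m)^{m-1}$ weight vectors. After padding with unreachable nodes, each is the output of one of at most $(S+m)^{2S}$ samplers. Therefore
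$$2S\log(S+m)\ge(m-1)\log(q/m). \tag{2}$$
Put $H=m\log q$. If $q<m^2$, then $H/\log H\le2m\le4S$. If $q\ge m^2$, the right side of (2) is at least $H/4$. Then either $S>H$, or $S\ge H/(8\log(2H))$. In all cases $S=\Omega(H/\log H)$. ∎

**Remark 5.3.** The additive term in Theorem 5.1 must be exponential in $m$. For large $m$, take $k=\lfloor2^{m/8}\rfloor$ and $q=2^k$. Then (2) forces $S>2k$.

**Remark 5.4.** Suppose real weights must be rounded to fit a budget of cones. With $k$ Lorentz cones, only $Z$-type weights with $Z\le2^k$ can be represented. With $k+8^m$ cones, all such weights can. For a given $Z$, the algorithm of [17] finds the closest $Z$-type weights in any $f$-divergence.

## 6 Comparison with Existing Bounds

| Quantity | Earlier bounds | This paper |
|---|---|---|
| Rank, two weights | $\Omega(\sqrt{\log q})$ [8]; at most $2\lceil\log q\rceil$ [22] | $2+\lceil\log\operatorname{den}(2\theta)\rceil$ |
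| Lorentz cones, two weights | $\lceil\log q\rceil$, optimal among simple representations [22] | optimal among all |
| Lorentz cones, fixed $m$ | $O(m\log q)$ [12, 22] | $\log q+O_m(1)$ |
| Lorentz cones, worst case | $O(m\log q)$; at least $\max(m-1,\log q)$ if simple [22] | $\Theta\big(\log q+\frac{m\log q}{\log(m\log q)}\big)$ |
| Rank, $n\times n$ matrix mean | $O(n\log q)$ [9] | $n(2+\lceil\log\operatorname{den}(2\theta)\rceil)$ |

The comparison has two limitations. First, rank is not running time, and one large matrix inequality may be slower to solve than many small cones. Second, our lower bounds depend on the behavior of a lift as ratios of variables become unbounded. They do not constrain approximations on a compact subset of the positive orthant, the setting of constructions such as [10].

## 7 Conclusion

We have shown that optimal conic representations of a weighted geometric mean correspond exactly to smallest fair-coin samplers for its weights. Large cones, complex matrices, arbitrary real coefficients and constant-factor error give no saving. This yields exact sizes for two weights, in both the scalar and the matrix setting, and the worst-case order of growth for any number of weights.

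The complexity of computing $s(\alpha)$ for a given $\alpha$ is not settled here. Nor is the optimal size for sums of powers, such as those defining $p$-norms, which are not preserved by independent rescaling of the variables.
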